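# Globally Stable Attractors from α-Scale Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-superfield α-attractors are known to be stable against small fluctuations for $\alpha>1$, but their potential can turn negative away from the inflationary trajectory. For every $\alpha>1$, and without modifying the hyperbolic Kähler potential, we construct attractors whose potential is non-negative on the entire field space. For $\alpha>4/3$, inflation can end in a de Sitter vacuum that is the global minimum, with an arbitrarily small cosmological constant and a gravitino mass arbitrarily far below the Hubble scale of inflation. Both ranges of $\alpha$ are optimal. The second threshold follows from a bound valid for any number of chiral superfields: a de Sitter ground state requires the curvature along the Goldstino direction to drop below $1/2$ somewhere, whereas metastability only requires a value below $2/3$.

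## I. Introduction

Measurements of the cosmic microwave background put the scalar spectral index a few percent below unity, with Planck reporting $n_s=0.965\pm0.004$ [1]. The α-attractors [2] trace this tilt to a hyperbolic field space. At a large number $N$ of e-folds they predict

$$n_s=1-\frac2N,\qquad r=\frac{12\alpha}{N^2}.\tag{1}$$

Roest and Scalisi [3] obtained these predictions from one chiral superfield, by deforming no-scale supergravity into what they called α-scale supergravity. Their trajectory is stable against small transverse fluctuations for $\alpha>1$ and ends in a supersymmetric Minkowski vacuum.

Later work reached smaller $\alpha$ by changing the Kähler metric [4, 5], extended the construction to several moduli [6], and uplifted the vacuum with a nilpotent superfield [7]. Other single-superfield models use higher-order terms in the Kähler potential to accommodate general potentials [8] or a light gravitino [9]. The most general result for the unmodified geometry is due to Ferrara and Roest [10]. They reconstruct a superpotential from any non-negative potential on the real line, with tunable supersymmetry breaking, and find a positive transverse mass on the plateau for $\alpha>1$.

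These stability results concern the neighbourhood of a trajectory or a vacuum, as does the curvature bound of [11, 12]. They leave open whether the vacuum is the state of lowest energy. This is a real restriction, since holomorphy fixes the superpotential everywhere once it is given on a line. We will see that the potential of [3] can indeed become negative.

In this Letter we settle the global question for a single superfield on the hyperbolic plane. Attractors with an everywhere non-negative potential exist precisely for $\alpha>1$. Attractors with a de Sitter ground state exist precisely for $\alpha>4/3$. The necessity of the latter condition is a case of a sharp multi-field inequality. Its extremal model is the linear superpotential of Pallis [13], who found that this particular model has a Minkowski vacuum at $\alpha=4/3$.

We work with the classical F-term potential and set $M_{\rm Pl}=1$.

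## II. α-scale Supergravity on the Disk

The models of [3] have

$$K=-n\ln(\Phi+\bar\Phi),\qquad n\equiv3\alpha,\qquad b\equiv3\sqrt\alpha,\qquad n_\pm\equiv\tfrac12(n\pm b).\tag{2}$$

Note that $b^2=3n$, and that $n_->0$ exactly when $\alpha>1$. Their explicit attractor is $W=\Phi^{n_-}-\Phi^{n_+}(1+b-b\Phi)$. With $\mu\equiv m_{3/2}^2=e^K|W|^2$, the potential is

$$V=\mu\left[\frac1n\Big|(\Phi+\bar\Phi)\frac{W'}{W}-n\Big|^2-3\right].\tag{3}$$

Take $\alpha=4$, so that $W=\Phi^3(1-7\Phi^6+6\Phi^7)$. Substituting $\Phi=(2+3i)/5$ gives $(\Phi+\bar\Phi)W'/W\approx7.81-2.12i$, and hence $V\approx-1.17\mu$. The Minkowski vacuum at $\Phi=1$ is therefore not the global minimum.

To control the whole manifold we pass to the disk $|Z|<1$. After a Kähler transformation,

$$K=-n\ln(1-|Z|^2),\qquad \Phi=\frac{1-Z}{1+Z}.\tag{4}$$

Write $\rho=|Z|$. On the positive real axis $\Phi=e^{-x}$, where $x=\sqrt{2/(3\alpha)}\,\varphi$ and $\varphi$ is the canonical inflaton. Thus $\partial_x=\frac12(1-\rho^2)\partial_\rho$.

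We call a model a *globally stable α-attractor* if $W$ is holomorphic on the whole disk and the following hold:

- $V$ attains a global minimum $\Lambda\ge0$ on the real axis.
- From there $V$ increases monotonically along the axis to a plateau
$$V=V_0\left[1-c\,\Phi+O(\Phi^2)\right],\qquad c>0.\tag{5}$$
- The transverse mass $m_\perp^2$ is positive along this entire trajectory.

The plateau (5) gives the predictions (1) in the standard way [2].

Consider superpotentials with a single zero, of order $k=1$ or $2$:

$$W=\lambda Z^ke^{-h(Z)},\qquad h(0)=0,\qquad q(Z)\equiv Zh'(Z)=\sum_{j\ge1}q_jZ^j,\tag{6}$$

with real $q_j$ and $\lambda>0$. The real axis is then a consistent truncation, and

$$\mu=\frac{\lambda^2\rho^{2k}e^{-2\,{\rm Re}\,h}}{(1-\rho^2)^n},\qquad V=\frac\mu n\left[\frac{|(1-\rho^2)(k-q(Z))+n\rho^2|^2}{\rho^2}-b^2\right].\tag{7}$$

On the positive axis define

$$\gamma(\rho)=\frac{(1-\rho^2)(k-q(\rho))+n\rho^2}{\rho},\qquad \Delta=\gamma-b.\tag{8}$$

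The α-scale monomial $\Phi^{n_-}$ corresponds to $\Delta=0$. The following observation reduces global stability to a one-dimensional problem.

*Suppose that all $q_j\ge0$, not all zero, and that $\Delta\ge0$ on $(0,1)$. Then*

$$V(Z)\ge V(|Z|)\ge0\tag{9}$$

*throughout the disk. Moreover, $m_\perp^2>0$ at every point of the positive axis where $\partial_xV\ge0$.*

Indeed, non-negative coefficients give ${\rm Re}\,h(Z)\le h(\rho)$ and ${\rm Re}\,q(Z)\le q(\rho)$. The first inequality implies $\mu(Z)\ge\mu(\rho)$. The second implies that the quantity inside the modulus in (7) has real part at least $\rho\gamma\ge\rho b$. This proves (9). If $q_1>0$, the first inequality in (9) is strict for $Z\notin[0,1)$.

Since $\sum j^2q_j\rho^j>0$, the second derivative of $V$ along the circle $|Z|=\rho$ is strictly positive at $Z=\rho$. In terms of arc length this derivative equals $m_\perp^2-\kappa_g\partial_\varphi V$, where $\kappa_g>0$ is the geodesic curvature of the circle. The claim about $m_\perp^2$ follows.

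On the axis, (7) reduces to a logarithmic form of the flow equation of [10]:

$$\partial_x\ln\mu=\gamma,\qquad V=\frac\mu n\Delta(2b+\Delta),\qquad \partial_xV=\frac{\mu\gamma}n\left[\Delta(2b+\Delta)+2\partial_x\Delta\right].\tag{10}$$

Two consequences will be used repeatedly. First, $V$ is strictly increasing wherever

$$\Delta>0\quad\text{and}\quad b+\partial_x\ln\Delta\ge0.\tag{11}$$

Second, suppose that $\Delta/\Phi^b$ is analytic at $\Phi=0$, with

$$\Delta=\Delta_1\Phi^b(1-c\,\Phi+\dots),\qquad \Delta_1>0.\tag{12}$$

Then $\mu=C\Phi^{-b}[1+O(\Phi^b)]$ for some $C>0$. As $b>3$ for $\alpha>1$, the potential takes the form (5) with $V_0=2bC\Delta_1/n$.

## III. Kähler Curvature & dS Ground States

Before constructing models, we determine what is possible. In this section the number of chiral superfields is arbitrary.

Let $L=e^{K/2}W$, $F_i=D_iL$, $M_{ij}=D_iF_j$ and $y=|F|^2$, so that $V=y-3\mu$. Norms are taken with the Kähler metric. The standard derivative formulas are

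$$\begin{aligned}
\partial_i\mu&=F_i\bar L,\qquad \partial_i\partial_{\bar j}\mu=F_i\bar F_{\bar j}+\mu K_{i\bar j},\qquad \partial_iV=M_{ij}\bar F^j-2\partial_i\mu,\\
\partial_i\partial_{\bar j}V&=M_{ik}\bar M^k{}_{\bar j}-R_{i\bar jk\bar l}\bar F^kF^{\bar l}-F_i\bar F_{\bar j}+(y-2\mu)K_{i\bar j}.
\end{aligned}\tag{13}$$

Let $f^i=\bar F^i/\sqrt y$ be the Goldstino direction and put $\mathcal D=f^i\bar f^{\bar j}\partial_i\partial_{\bar j}$. Denote by $R$ the holomorphic sectional curvature along $f$, with the sign convention of [12], in which (2) has $R=2/n$. Contracting (13) gives

$$|f^i\partial_i\mu|^2=|\partial\mu|^2=y\mu,\qquad \mathcal D\mu=y+\mu,\qquad \mathcal DV=\frac{|\partial V+2\partial\mu|^2}{y}-Ry-2\mu.\tag{14}$$

The last relation is Eq. (2.14) of [12]. At a critical point with $V=\Lambda>0$ and $R\ge2/(3\alpha)$, the condition $\mathcal DV\ge0$ yields the known metastability bound

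$$\Lambda\le3(\alpha-1)\,m_{3/2}^2.\tag{15}$$

For $\alpha\le1$ the same relation gives $\mathcal DV\le-\frac23V$ up to slow-roll corrections, so no plateau is stable. The global counterpart of (15) is as follows.

*Let the Kähler manifold be connected and complete, with sectional curvature bounded below, and let $W$ be holomorphic on all of it. Suppose that $\Lambda=\inf V>0$ and that $R\ge2/(3\alpha)$ everywhere. Then $\alpha>4/3$, and at any global minimum*

$$\Lambda\le3(\alpha-1)\,\frac{3\alpha-4}{2(3\alpha-2)}\,m_{3/2}^2.\tag{16}$$

*For every $\alpha>4/3$, equality holds for $W=\lambda Z$ on the disk.*

We will use Omori's maximum principle [14]. It states that on a complete manifold with sectional curvature bounded below, a $C^2$ function $u$ that is bounded below admits a sequence of points along which $u\to\inf u$, the gradient tends to zero, and the lowest eigenvalue of the Hessian has non-negative lower limit.

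Since $V\ge\Lambda$, we have $y\ge\Lambda$, so $f$ is defined everywhere. For a function $\psi$ and $u=V-\psi(\mu)$, Eq. (14) gives

$$\mathcal Du=\frac{|\partial u+(2+\psi')\partial\mu|^2}{y}-Ry-2\mu-\psi'(y+\mu)-\psi''y\mu.\tag{17}$$

We take $\psi$ from a comparison model. Fix $\nu>\max(n,4)$ and consider $K=-\nu\ln(1-s)$ and $W=\lambda Z$, with $s=|Z|^2$ [13]. In this model

$$\mu=\frac{\lambda^2s}{(1-s)^\nu},\qquad y=\frac{\lambda^2[1+(\nu-1)s]^2}{\nu(1-s)^\nu}\ge\frac{\lambda^2}\nu.\tag{18}$$

Its potential is a smooth function of $\mu\ge0$. The derivative $dV/ds$ has the sign of $(\nu-1)(\nu-2)s-2$. Hence the potential decreases strictly until $s_*=2/[(\nu-1)(\nu-2)]$, where it has its global minimum

$$V_*=\frac{(\nu-3)(\nu-4)}{2(\nu-2)}\,\mu_*,\qquad \mu_*=\frac{\lambda^2s_*}{(1-s_*)^\nu}.\tag{19}$$

Let $\psi_\lambda(\mu)$ equal this potential for $\mu\le\mu_*$, and equal $V_*$ for $\mu\ge\mu_*$. In the comparison model $u$ vanishes identically for $\mu\le\mu_*$. There (17) becomes an identity for $\psi=\psi_\lambda$:

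$$(2+\psi')^2\mu-\frac2\nu y_0-2\mu-\psi'(y_0+\mu)-\psi''y_0\mu=0,\qquad y_0\equiv\psi+3\mu.\tag{20}$$

Return to the given theory and define

$$I(\lambda)=\inf\,[V-\psi_\lambda(\mu)].$$

We have $\psi_\lambda(\mu)=\lambda^2\psi_1(\mu/\lambda^2)$, and both $\psi_1(t)$ and $t\psi_1'(t)$ are bounded. So $I$ is continuous in $\lambda$, and $I(0)=\Lambda>0$.

We claim that $I(\lambda)\ne0$ as long as $V_*<\Lambda$. Suppose that $I(\lambda)=0$. Replace $\psi_\lambda$ on $\mu>\mu_*$ by a $C^2$ continuation that stays below $(V_*+\Lambda)/2$. Then $u$ is $C^2$, has infimum zero, and satisfies $u\ge(\Lambda-V_*)/2$ wherever $\mu\ge\mu_*$.

Omori's principle supplies points with $u\to0$, $|\partial u|\to0$ and $\liminf\mathcal Du\ge0$. These points eventually have $\mu<\mu_*$. Consequently $\psi$, $\psi'$, $\psi''$, $|\partial\mu|$ and $y=y_0+u$ all remain bounded, while $y\ge\Lambda$. Subtracting (20) from (17) gives

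$$\mathcal Du=\Big(\frac2\nu-R\Big)y+o(1)\le-\Big(\frac2n-\frac2\nu\Big)\Lambda+o(1).$$

This contradiction proves the claim.

By continuity, $I(\lambda)\ge0$ at the value of $\lambda$ for which $V_*=\Lambda$. For that value, $V\ge\psi_\lambda(\mu)$ everywhere. We draw two conclusions.

First, $y\ge\psi_\lambda+3\mu\ge\lambda^2/\nu$ at every point, by (18). If $n\le4$, we may let $\nu\to4$. Then (19) with $V_*=\Lambda$ forces $\lambda\to\infty$, which is impossible because $y$ is finite at any fixed point. Hence $n>4$.

Second, $\psi_\lambda>\Lambda$ for $\mu<\mu_*$, so every global minimum has $\mu\ge\mu_*$. Letting $\nu\to n$ in (19) gives (16). The same equation shows that $W=\lambda Z$ saturates the bound. This completes the proof.

For a product of half-planes, $K=-\sum_i3\alpha_i\ln(\Phi_i+\bar\Phi_i)$, one has $R\ge2/(3\sum_i\alpha_i)$ [11, 12]. A de Sitter ground state therefore needs $\sum_i\alpha_i>4/3$. In particular, with

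$$K=-\ln(S+\bar S)-3\ln(T+\bar T),$$

no superpotential holomorphic on the full field space has a de Sitter vacuum as its global minimum. The local bound does not exclude this case.

## IV. Globally Stable α-attractors

We now show that these necessary conditions are also sufficient for one superfield.

*For every $\alpha>1$ there is a globally stable α-attractor whose unique global minimum is a supersymmetric Minkowski vacuum.*

*For every $\alpha>4/3$ there are globally stable α-attractors whose unique global minimum breaks supersymmetry. The ratio of the vacuum gravitino mass to $H=\sqrt{V_0/3}$ can be made smaller than any prescribed number, and $\Lambda/H^2$ can then take any sufficiently small non-negative value.*

Both statements are realized by one family. For $0<\tau<1$ and $0<\delta\le1/4$, let

$$W=\lambda Z^k\left(\frac{1-Z}{1-\tau Z}\right)^{n_-}\exp\left[-\int_0^Zp(Z')\,g(Z')\,dZ'\right],\tag{21}$$

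where

$$p=\frac kZ+k-n+\frac{n_-(1+\tau)}{1-\tau Z},\qquad g=\frac{1-\chi}{1+Z},\qquad \chi=\left(\frac{(1+\delta)\Phi}{\Phi+\delta}\right)^{b-1}.\tag{22}$$

We use principal branches. Since $\chi=1$ at $Z=0$, the integrand is holomorphic on the disk, and so is $W$. For integer $b$ the integrand is rational.

This superpotential has the form (6), with

$$q=n_-\sum_{j\ge1}(1-\tau^j)Z^j+Zp\,g.\tag{23}$$

Insert this in (8) and use

$$\frac{(1-\tau)(1+\rho)}{1-\tau\rho}=2-\frac{(1+\tau)(1-\rho)}{1-\tau\rho}.$$

The first term of (23) alone gives $\Delta=(1-\rho)p$. The second subtracts $(1-\rho)p(1-\chi)$, leaving

$$\Delta=(1-\rho)\,p(\rho)\,\chi(\rho).\tag{24}$$

Thus $p$ controls the vacuum, while $\chi$ supplies the fall-off (12) needed for a plateau.

**Positivity of the coefficients.** Put $\zeta=\Phi/(\Phi+\delta)$ and $\chi_\infty=(1+\delta)^{b-1}$, so that

$$g=\frac{1-\chi_\infty}{1+Z}+\chi_\infty\frac{1-\zeta^{b-1}}{1+Z}.$$

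The Taylor coefficients of the first term have modulus $\chi_\infty-1\le(b-1)\chi_\infty\delta$.

For the second term, note that $\zeta$ lies in the right half of the unit disk, so $|1-\zeta^{b-1}|\le(b-1)|1-\zeta|$. Moreover,

$$\frac{1-\zeta}{1+Z}=\frac{\delta}{(1+\delta)-(1-\delta)Z},$$

and the squares of the Taylor coefficients of this function sum to $\delta/4$. By Parseval's identity, each coefficient of the second term is at most $\frac12(b-1)\chi_\infty\sqrt\delta$ in modulus.

Since $\delta\le\sqrt\delta/2$, every coefficient of $g$ is bounded by $(b-1)\chi_\infty\sqrt\delta$. The absolute values of the coefficients of $Zp$ sum to at most $n+2n_-/(1-\tau)$. It follows from (23) that all $q_j$ are strictly positive provided

$$(b-1)(1+\delta)^{b-1}\sqrt\delta\left(n+\frac{2n_-}{1-\tau}\right)<n_-(1-\tau).\tag{25}$$

For any $\alpha>1$ and $\tau<1$, this holds for all sufficiently small $\delta$.

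**The slope and the plateau.** The function $p$ is strictly convex on $(0,1/\tau)$, with minimum

$$p_{\min}=\left(\sqrt{k\tau}+\sqrt{n_-(1+\tau)}\right)^2+k-n\quad\text{at}\quad \rho_0=\frac{\sqrt{k/\tau}}{\sqrt{k\tau}+\sqrt{n_-(1+\tau)}}.\tag{26}$$

Suppose that $p_{\min}\ge0$ and $\rho_0<1$. Then $\Delta\ge0$, and (9) applies. From (24),

$$b+\partial_x\ln\Delta=\partial_x\ln p+\frac{1-\rho}2+\frac{(b-1)\Phi}{\Phi+\delta}.\tag{27}$$

This is positive for $\rho>\rho_0$, so $V$ increases there by (11). At the boundary, (12) holds with

$$\Delta_1=2p(1)\left(1+\frac1\delta\right)^{b-1},\qquad c=1+\frac{b-1}\delta+\frac{2p'(1)}{p(1)}>0.\tag{28}$$

The potential therefore approaches the plateau (5).

The transverse field is heavy there. Eq. (14) gives

$$m_\perp^2=2\mathcal DV-\partial_\varphi^2V=4\Big(1-\frac1\alpha\Big)\mu+O(V),$$

and $\mu$ grows as $\Phi^{-b}$.

It remains to choose $k$ and $\tau$. In the limit $\tau\to1$, Eq. (26) gives

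$$\rho_0\to\frac{\sqrt k}{\sqrt k+\sqrt{n-b}}<1,\qquad p_{\min}\to2k-b+2\sqrt{k(n-b)}.\tag{29}$$

**Supersymmetric vacuum.** Take $k=2$ and any $\alpha>1$. The limit of $p_{\min}$ in (29) is clearly positive for $b\le4$. For $b>4$ it is positive because $8(n-b)-(b-4)^2=5n-16>0$. Hence $p>0$ for $\tau$ close to 1.

With $\delta$ obeying (25), the potential is then strictly positive except at $Z=0$. This point is a supersymmetric Minkowski vacuum, where both scalars have mass $2\lambda/n$.

We still need monotonicity for $\rho\le\rho_0$. Fix $\rho_1<1$ above the limiting value of $\rho_0$. On $[0,\rho_1]$, the function $\rho\gamma$ converges with its derivatives to $2+(n-2)\rho^2$ as $(\tau,\delta)\to(1,0)$. The bracket in the last equation of (10), multiplied by $\rho^2$, thus converges uniformly to

$$2+(2n-8)\rho^2+(n-2)(n-3)\rho^4.$$

For $n>3$ this is at least $2-2\rho_1^2>0$. Choosing first $\tau$ close to 1 and then $\delta$ small makes $V$ increasing on all of $(0,1)$. This proves the first statement.

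**De Sitter vacuum.** Take $k=1$ and $\alpha>4/3$. The limit of $p_{\min}$ in (29) is positive because $4(n-b)-(b-2)^2=n-4>0$.

At $\tau=1/(n-1)$, on the other hand, $p_{\min}$ is negative. This is equivalent to $n\,n_-<(n-2)^2$, which follows from $n_-<(n-3)/2$ and $n^2-5n+8>0$.

Since $p_{\min}$ increases with $\tau$, it vanishes at a unique $\tau_c\in(1/(n-1),1)$, determined by

$$\sqrt{\tau_c}+\sqrt{n_-(1+\tau_c)}=\sqrt{n-1}.\tag{30}$$

At this value $\rho_0=1/\sqrt{(n-1)\tau_c}<1$. Fix any $\delta$ satisfying (25) at $\tau_c$. The inequality then also holds for nearby $\tau$.

At $\tau=\tau_c$, the potential on $[0,1)$ has a non-degenerate minimum $V=0$ at $\rho_0$. It is positive elsewhere, including at the origin, where $V=\lambda^2/n$.

Now raise $\tau$ slightly. Then $p>0$, so $V>0$ on the whole interval. On a compact interval $[0,\rho_1]$ with $\rho_0<\rho_1<1$, the potential depends smoothly on $\tau$. The minimum therefore persists at a nearby point $\rho_v$ and remains the unique global minimum on that interval. The potential is strictly convex on a fixed neighbourhood of $\rho_v$, and it increases for $\rho>\rho_0(\tau)$ by (27). So $V$ rises monotonically from $\rho_v$ to the plateau.

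By the strict form of (9), $Z=\rho_v$ is the unique global minimum on the disk, and both scalars are massive there. Its energy $\Lambda$ is continuous in $\tau$, positive for $\tau>\tau_c$, and zero at $\tau_c$. Hence $\Lambda/H^2$ takes every sufficiently small non-negative value. Supersymmetry is broken, since $y=\Lambda+3\mu>0$.

Finally, $\mu\Phi^b$ is non-decreasing along the axis by (10), so $C\ge\mu(\rho_v)\Phi(\rho_v)^b$. The point $\rho_0(\tau_c)$ does not depend on $\delta$. Using (28), we find for $\tau$ close enough to $\tau_c$ that

$$\frac{m_{3/2}}{H}\le A(\alpha)\,\delta^{(b-1)/2},\tag{31}$$

with $A$ independent of $\delta$. Taking $\delta$ small proves the second statement. The overall scale $H$ is set by $\lambda$.

## V. Elementary Examples

Condition (25) is only a sufficient one. The next two models show that global stability does not in itself require a small parameter. Both have an even function $q$, so they possess a second plateau at $Z\to-1$.

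For $\alpha=16/9$, that is $b=4$, take

$$W=\lambda Z^2(1-Z^2)^{2/3}\exp\left(-\frac{Z^2}2+\frac{5Z^4}{16}-\frac{Z^8}{32}\right).\tag{32}$$

The coefficients $q_2,q_4,\dots$ are $\frac73,\frac1{12},\frac43,\frac{19}{12},\frac43,\frac43,\dots$, all positive. Eq. (8) gives

$$\Delta=\frac{(1-\rho)^4Q}{4\rho},\qquad Q=5+4\rho+\rho^2+(3+\rho^2)(1+\rho)^4.\tag{33}$$

Hence $V>0$ except at the supersymmetric vacuum $Z=0$, and (12) holds with $c=240/37$.

Since $Q\ge8$ and $Q'>0$, the bracket in (10) is at least

$$\frac{\Delta(1-\rho)}{\rho}\left[3\rho-1+2(1-\rho)^3\right].$$

This is positive: it is obvious for $\rho\ge1/3$, and for $\rho<1/3$ it follows from $(1-\rho)^3\ge1-3\rho$. So (32) is a globally stable attractor.

For a de Sitter example take $\alpha=4$ and $k=1$, and put $s=\rho^2$. Let

$$T(s)=\tfrac1{256}\left(63+315s-210s^2+126s^3-45s^4+7s^5\right)$$

be the fifth Taylor polynomial of $\sqrt s$ about $s=1$. Define $q$, and hence $W$, through (8) by

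$$\rho\gamma=6T(s)+(1-s)^6\left(s^2+\sigma s-\tfrac{61}{128}\right).\tag{34}$$

The result is $W=\lambda Z(1-Z^2)^3$ times the exponential of a polynomial. The numbers $128\,q_{2j}$ are

$$97-128\sigma,\ \ 1514+640\sigma,\ \ 684-1280\sigma,\ \ 1280\sigma-186,\ \ 1987-640\sigma,\ \ 128+128\sigma,\ \ 896,\ \ 768,\ \ 768,\dots$$

They are all positive for $\frac14\le\sigma\le\frac12$.

Write $\Delta=(1-s)^6P(s)/\rho$. The function $(T-\sqrt s)/(1-s)^6$ is a power series in $1-s$ with positive coefficients, so $P''\ge2$. Direct substitution gives

$$P(\tfrac14)\approx\tfrac\sigma4-0.0948,\qquad P'(\tfrac14)\approx\sigma-0.2444.$$

For $\sigma=\frac14$ the minimum of $P$ is negative. For $\sigma=\frac12$ it is at least $P(\frac14)-\frac14P'(\frac14)^2>0.01$. It therefore vanishes at some intermediate $\sigma_c$, at a point $s_0$ which by $P''\ge2$ lies in $(0.12,0.25)$.

To the right of the minimum of $P$,

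$$b+\partial_x\ln\Delta\ge\frac{(1-\rho)(11\rho-1)}{2\rho}>0,$$

and (12) holds with $c=10+4P'(1)/P(1)>0$. The argument of Sec. IV now applies. For $\sigma$ slightly above $\sigma_c$, the model is a globally stable attractor with two degenerate de Sitter ground states, related by $Z\to-Z$.

## VI. Discussion

For one superfield with the Kähler potential (2), the curvature separates three regimes:

| Range | Globally stable α-attractor | De Sitter ground state |
|---|---|---|
| $\alpha\le1$ | impossible | impossible |
| $1<\alpha\le4/3$ | exists | impossible |
| $\alpha>4/3$ | exists | exists, with an attractor plateau |

Global stability is thus available over the whole range in which [3] obtained perturbative stability. Requiring in addition that a de Sitter vacuum be the ground state raises the threshold from $1$ to $4/3$. For attractors obeying (1), this raises the lower limit on $r$ from $12/N^2$ to $16/N^2$.

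These results are classical, and the superpotentials are designed rather than derived from a symmetry. As in [3, 10], the gravitino mass grows exponentially along the plateau. In the family (21), reducing $\delta$ increases its ratio to $H$ during inflation, and we have not addressed the resulting loop corrections. A light gravitino in the vacuum also implies light scalars: by (14), their squared masses sum to less than $4m_{3/2}^2$.

The bound (16) holds for any number of chiral fields, but we have shown that it can be attained only for one. It remains open whether $\sum_i\alpha_i>4/3$ suffices for a de Sitter ground state on a product of half-planes, in particular for five, six or seven moduli with $\alpha_i=1/3$.

## References

[1] Planck Collaboration, "Planck 2018 results. X. Constraints on inflation," arXiv:1807.06211.

[2] R. Kallosh, A. Linde and D. Roest, "Superconformal inflationary α-attractors," arXiv:1311.0472.

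[3] D. Roest and M. Scalisi, "Cosmological attractors from α-scale supergravity," arXiv:1503.07909.

[4] A. Linde, "Single-field α-attractors," arXiv:1504.00663.

[5] J. J. M. Carrasco, R. Kallosh, A. Linde and D. Roest, "The hyperbolic geometry of cosmological attractors," arXiv:1504.05557.

[6] J. Ellis, B. Nagaraj, D. V. Nanopoulos, K. A. Olive and S. Verner, "From Minkowski to de Sitter in multifield no-scale models," arXiv:1907.09123.

[7] M. Scalisi, "Cosmological α-attractors and de Sitter landscape," arXiv:1506.01368.

[8] S. V. Ketov and T. Terada, "Generic scalar potentials for inflation in supergravity with a single chiral superfield," arXiv:1408.6524.

[9] T. Terada, "Minimal supergravity inflation without slow gravitino," arXiv:2104.05731.

[10] S. Ferrara and D. Roest, "General sGoldstino inflation," arXiv:1608.03709.

[11] M. Gómez-Reino and C. A. Scrucca, "Locally stable non-supersymmetric Minkowski vacua in supergravity," arXiv:hep-th/0602246.

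[12] L. Covi, M. Gómez-Reino, C. Gross, J. Louis, G. A. Palma and C. A. Scrucca, "Constraints on modular inflation in supergravity and string theory," arXiv:0805.3290.

[13] C. Pallis, "Gravity-mediated SUSY breaking, R symmetry and hyperbolic Kähler geometry," arXiv:1812.10284.

[14] H. Omori, "Isometric immersions of Riemannian manifolds," J. Math. Soc. Japan **19** (1967) 205.
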